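\documentclass[11pt]{amsart}
\usepackage{amsfonts}
\usepackage{amsmath, amsthm}

\newtheorem*{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\S}{\mathbb{S}}
\newcommand{\del}{\partial}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\artanh}{artanh}

\title[Steklov eigenvalues have finite critical lengths]{All but finitely many Steklov eigenvalues of hypersurfaces of revolution have a finite critical length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Among hypersurfaces of revolution of any dimension $n \ge 3$ bounded by two unit spheres, all but finitely many Steklov eigenvalues approach their supremum at a finite meridian length, as conjectured by M\'etras and Tschanz, and the logarithm of the index of the last exception is asymptotic to $n^2$.
\end{abstract}

\maketitle

\section{Introduction}

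Fix an integer $n \ge 3$.
Let $\Sigma$ be a compact connected hypersurface of revolution in $\R^{n+1}$ which is bounded by two $(n-1)$-dimensional spheres of radius one.
The distance between the two spheres is not prescribed.
A number $\sigma$ is a Steklov eigenvalue of $\Sigma$ if some non-zero harmonic function on $\Sigma$ has outward normal derivative equal to $\sigma$ times its boundary values.
List these eigenvalues with multiplicity as
\[
	0 = \sigma_0(\Sigma) < \sigma_1(\Sigma) \le \sigma_2(\Sigma) \le \ldots
\]
For $L>0$, let $B_k(L)$ be the supremum of $\sigma_k(\Sigma)$ over all such hypersurfaces whose meridian has length $L$, and let
\[
	B_k = \sup_{L>0} B_k(L)
\]
Following Tschanz \cite{T}, call $L$ a critical length for $k$ if $B_k(L)=B_k$.
If such a number $L$ exists, we say that $k$ has a finite critical length.

\begin{Theorem}
The following statements hold.
\begin{enumerate}
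\item[(i)]
For every $n \ge 3$, all but finitely many positive integers $k$ have a finite critical length.
\item[(ii)]
Let $K(n)$ be the least positive integer such that every $k \ge K(n)$ has a finite critical length.
As $n$ tends to infinity,
\[
	K(n) \sim \frac{4}{(n-1)!} \bigg( \frac{e^{n-1}}{4(n-2)} \bigg)^{n-1}
\]
\item[(iii)]
For every $n \ge 3$, there is a number $\gamma$ in $(1,2)$ such that, as $k$ tends to infinity,
\[
	B_k \sim \bigg( \frac{(n-1)! \, k}{2 \gamma} \bigg)^{\frac{1}{n-1}}
\]
For large $k$, every critical length lies between two positive multiples of $k^{-1/(n-1)}$, with constants depending only on $n$.
\end{enumerate}
\end{Theorem}

Part (i) is the conjecture of M\'etras and Tschanz \cite{MT}, who tested it numerically and proved it for $n=3$ and $n=4$.
To our knowledge it was open in every other dimension.
Part (ii) shows that the exceptions soon pass beyond the reach of numerical experiments.
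The number $\gamma$ in part (iii) is the minimum of an explicit function of one variable.
On a fixed hypersurface, Weyl's law gives the same asymptotic formula for $\sigma_k(\Sigma)$ with $2$ in place of $\gamma$, so the supremum exceeds the Weyl term by a definite factor.

Problems of this type were first studied for the Laplace-Beltrami operator.
Abreu and Freitas found sharp upper bounds for the invariant eigenvalues of a closed surface of revolution with given area \cite{AF}.
Colbois, Dryden, and El Soufi treated hypersurfaces of any dimension \cite{CDE}.
Ariturk showed that the flat disc maximizes every Dirichlet eigenvalue among surfaces of revolution which span a given circle \cite{A1}.
He also showed that the maximizers for two circles converge to a catenoid, when that catenoid is the unique surface of least area \cite{A2}.

For the Steklov problem, Weinstock proved that the disc maximizes the first non-zero eigenvalue among simply connected planar domains of given perimeter \cite{W}.
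Fraser and Schoen identified the critical catenoid as the maximizer among rotationally symmetric metrics on an annulus \cite{FS}.
Fan, Tam, and Yu determined the supremum of every higher eigenvalue in this class \cite{FTY}.
These results for annuli depend on conformal invariance, which is not available when $n \ge 3$.

Colbois, Girouard, and Gittins proved that the flat ball minimizes every Steklov eigenvalue among hypersurfaces of revolution bounded by one unit sphere \cite{CGG}.
Colbois and Verma obtained the sharp upper bounds in the same class \cite{CV}.
For two unit spheres, Tschanz expressed $B_k(L)$ in terms of mixed eigenvalues of a flat annulus and raised the question of which indices have a finite critical length \cite{T}.
Brisson, Colbois, Girouard, Gittins, and Lagac\'e-Taylor have recently studied sharp upper bounds on warped products \cite{BCGGL}.
Further background can be found in the survey \cite{CGGS}.

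The first two parts of the theorem reduce to a statement about one sequence of indices.
Let $M_j$ be the number of linearly independent spherical harmonics on $\S^{n-1}$ of degree less than $j$.
That is,
\[
	M_j = \frac{2j+n-3}{(n-1)!} \, j (j+1) \cdots (j+n-3)
\]
Let $j$ be a positive integer and let $2M_j \le k < 2M_{j+1}$.
We will see in Lemma \ref{unroll} that $B_k(L)$ is a continuous function of $L$ with
\[
	\lim_{L \to 0} B_k(L) = 0, \qquad \lim_{L \to \infty} B_k(L) = j+n-2
\]
Therefore $k$ has a finite critical length if and only if $B_k(L) \ge j+n-2$ for some $L$.
Since $B_k(L)$ is non-decreasing in $k$, this condition is hardest to satisfy when $k=2M_j$.
The special role of these indices was observed in \cite{T} and \cite{MT}.
Define
\[
	J = \frac{e^{n-1}}{4(n-2)}
\]
The following lemma locates the degree at which the behavior changes.

\begin{Lemma}
\label{main}
There is an absolute constant $C$ with the following property.
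Let $n \ge 3$, let $j$ be a positive integer, and let $k=2M_j$.
\begin{enumerate}
\item[(a)] If $\sqrt j \ge \sqrt J + 4 n^{3/2}$, then $B_k(L) > j+n-2$ for some $L$.
\item[(b)] If $\sqrt j \le \sqrt J - C n^{3/2}$, then $B_k(L) < j+n-2$ for every $L$.
\end{enumerate}
\end{Lemma}

The first step of the proof resembles Ariturk's argument for the disc \cite{A1}.
He separates variables, cuts the meridian at a point determined by the eigenvalue in question, and flattens the two pieces in ways which can only raise that eigenvalue.
Here we cut the meridian at its midpoint and unroll both halves away from the axis.
This recovers Tschanz's formula, in which the spectrum splits into an even family and an odd family.
What we adapt to the eigenvalue in question is the length of the unrolled pieces.
Shortening them lowers the even eigenvalues and raises the odd ones, and the two effects cancel to first order.
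The new point is that at second order the odd family moves farther, while the even family gains from the growth of the multiplicities.
Balancing these two terms produces the number $J$.

\section{Proof}

Throughout this section we write
\[
	p = n-1, \qquad q = n-2, \qquad d = \frac{q}{2}
\]
Let $m_i=M_{i+1}-M_i$ be the dimension of the space of spherical harmonics of degree $i$.
For $T>0$, define
\[
	N_T(s) = s \tanh \Big( sT - \artanh \frac{d}{s} \Big), \qquad D_T(s) = s \coth(sT)
\]
The first function is defined for $s>d$ and extended continuously by $N_T(d)=-d$.
The second is defined for $s>0$.
Note that $D_T$ is increasing.
Once $N_T$ is positive, it remains positive and is increasing.

By the list for $T$, we mean the numbers
\[
	d+N_T(i+d), \qquad d+D_T(i+d), \qquad i=0,1,2,\ldots
\]
each repeated $m_i$ times.
We call them the even and the odd entries of degree $i$.
The next lemma is due to Tschanz \cite{T}.
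We include the short proof by unrolling.

\begin{Lemma}
\label{unroll}
Let $T=\log(1+L/2)$.
Then $B_k(L)$ is the $(k+1)$-st smallest entry in the list for $T$.
It is continuous in $L$ and tends to zero as $L \to 0$.
If $j \ge 1$ and $2M_j \le k < 2M_{j+1}$, then it tends to $j+n-2$ as $L \to \infty$.
\end{Lemma}

\begin{proof}
Parametrize a meridian of $\Sigma$ by arc length $t$ in $[0,L]$, and let $F(t)$ be its distance from the axis.
Then $F(0)=F(L)=1$ and $|F'| \le 1$.
The Steklov eigenvalues are the min-max values of the quotient
\[
	\frac{\int_0^L \int_{\S^{n-1}} \big( |\del_t u|^2 F^{n-1} + |\nabla_\theta u|^2 F^{n-3} \big) \,d\theta \,dt}{\int_{\S^{n-1}} \big( u(0,\theta)^2 + u(L,\theta)^2 \big) \,d\theta}
\]
Unroll each half of the meridian into the hyperplane of the adjacent boundary sphere, pointing away from the axis.
This replaces $F$ by
\[
	\Phi(t) = 1 + \min(t, L-t)
\]
We have $F \le \Phi$ and $n \ge 3$, so no min-max value decreases.
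Conversely, $\Phi$ is a uniform limit of smooth positive functions $F$ with $F(0)=F(L)=1$ and $|F'|<1$.
Each of these is the profile of an embedded hypersurface of revolution, and the min-max values converge to those of $\Phi$.
Hence $B_k(L)$ is the eigenvalue of index $k$ for the profile $\Phi$.

This profile describes two copies of the flat annulus $\{ 1 \le r \le e^T \}$ in $\R^n$, glued along the outer sphere.
We may take each eigenfunction to be even or odd under the reflection which exchanges the copies.
On one copy we may also take it to have the form $r^{-d} w(\log r) Y(\theta)$, where $Y$ is a spherical harmonic of degree $i$.
With $s=i+d$, this function is harmonic if $w''=s^2 w$, and the eigenvalue is $d-w'(0)/w(0)$.
In the odd case $w(T)=0$, so we can take $w(z)=\sinh(s(T-z))$.
The eigenvalue is $d+D_T(s)$.
In the even case $w'(T)=d \cdot w(T)$.
For $i \ge 1$, we can take
\[
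	w(z) = \cosh \Big( s(T-z) - \artanh \frac{d}{s} \Big)
\]
and the eigenvalue is $d+N_T(s)$.
For $i=0$, the even eigenfunction is constant and the eigenvalue is $0=d+N_T(d)$.
This proves the first statement.

Each entry is continuous in $T$.
The entries of degree $i$ tend to infinity with $i$, uniformly for $T$ bounded away from zero.
It follows that $B_k(L)$ is continuous, and that its limit as $L \to \infty$ can be computed entry by entry.
The two entries of degree zero tend to $0$ and $n-2$, and for $i \ge 1$ all $2m_i$ entries of degree $i$ tend to $i+n-2$.
Finally, every even entry tends to zero as $T \to 0$.
\end{proof}

To count entries, let $Q(s)$ be the sum of $m_i$ over all degrees $i$ with $i+d<s$.
We interpolate this step function by
\[
	P(s) =
	\begin{cases}
		\frac{2}{p!} \big( s-\frac{1}{2} \big) (s-d)(s-d+1) \cdots (s-d+n-3) & s \ge d \\
		0 & s \le d
	\end{cases}
\]
Then $P(j+d)=Q(j+d)=M_j$ for every non-negative integer $j$.
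It follows that
\[
	Q(s) = P \big( d + \lceil s-d \rceil \big), \qquad P(s) \le Q(s) \le P(s+1)
\]
The polynomial which defines $P$ has $p$ real roots $r_1, \ldots, r_p$.
They lie in $[-d,d]$ and their mean is $1/2$.
In particular $P$ is convex on $\R$ and strictly convex on $[d,\infty)$.
Also, for $s \ge 0$,
\[
	\frac{2}{p!} (s-d)_+^p \le P(s) \le \frac{2}{p!} (s+d)^p
\]
We need two sharper facts about $P$.

\begin{Lemma}
\label{poly}
Let $j$ be a positive integer and let $S=j+d$.
\begin{enumerate}
\item[(a)]
If $b$ is a positive integer with $q(b+\frac{1}{2})^2 \le j-1$, then
\[
	P(S+b) + P(S-b-1) \le 2 P(S)
\]
\item[(b)]
If $x$ and $y$ are non-negative numbers with $x^p+y^p>2$, then
\[
	P(Sx) + P(Sy) > 2 P(S)
\]
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $H$ be the harmonic mean of the numbers $S-r_1, \ldots, S-r_p$.
Then $H \ge j$.
For $z \ge -j$, the inequality between the arithmetic and geometric means gives
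\[
	P(S+z) = P(S) \prod_{i=1}^p \Big( 1 + \frac{z}{S-r_i} \Big) \le P(S) \Big( 1 + \frac{z}{H} \Big)^p
\]
The hypothesis in (a) implies $b+1 \le j$, so this applies to $z=b$ and to $z=-b-1$.
With $v=(2b+1)/(2H-1)$, we obtain
\[
	\frac{P(S+b)+P(S-b-1)}{P(S)} \le \Big( 1 - \frac{1}{2H} \Big)^p \Big( (1+v)^p + (1-v)^p \Big)
\]
Now use the bound
\[
	\binom{p}{2m} \le \frac{1}{m!} \Big( \frac{pq}{2} \Big)^m
\]
in the binomial expansion.
It shows that the right side is at most
\[
	2 \exp \Big( -\frac{p}{2H} + \frac{pq v^2}{2} \Big)
\]
The exponent is non-positive, because
\[
	q v^2 = \frac{q (b+\frac{1}{2})^2}{(H-\frac{1}{2})^2} \le \frac{H-1}{(H-\frac{1}{2})^2} \le \frac{1}{H}
\]
This proves (a).

The derivative of the polynomial has $p-1$ real roots $r_i'$.
They are at most $d$, and their mean is again $1/2$.
For $s>d$, the inequality between the harmonic and arithmetic means gives
\[
	\frac{P''(s)}{P'(s)} = \sum_{i=1}^{p-1} \frac{1}{s-r_i'} \ge \frac{p-1}{s-\frac{1}{2}} > \frac{p-1}{s}
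\]
So $P'(s)/s^{p-1}$ is positive and increasing for $s>d$.
This means that $P(s)$ is a convex function of $s^p$ for $s \ge 0$.
Therefore
\[
	P(Sx) + P(Sy) \ge 2 P \bigg( S \Big( \frac{x^p+y^p}{2} \Big)^{1/p} \bigg) > 2P(S)
\]
This proves (b).
\end{proof}

The first half of Lemma \ref{main} follows from a suitable choice of the length.
We arrange that fewer than $b$ degrees above $j$ have even entries at or below the target value, while at least $b+1$ degrees below $j$ have odd entries above it.

\begin{proof}[Proof of Lemma \ref{main}(a)]
Let $S=j+d$, so that the target value $j+n-2$ is $d+S$.
Define
\[
	t = \sqrt{\frac{j-1}{q}}, \qquad t_0 = \sqrt{\frac{J}{q}} = \frac{e^{(q+1)/2}}{2q}
\]
Since $\sqrt{j-1} \ge \sqrt j - 1$, the hypothesis implies
\[
	t \ge t_0 + 4n - 1 = t_0 + 4q + 7
\]
In particular $t \ge 10$.
Let $b$ be the integer with
\[
	t - \frac{3}{2} < b \le t - \frac{1}{2}
\]
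Then $b$ satisfies the hypothesis of Lemma \ref{poly}(a), and $S-b-1 \ge d$.
Define
\[
	T_1 = \frac{1}{S+b} \Big( \artanh \frac{S}{S+b} + \artanh \frac{d}{S+b} \Big)
\]
and
\[
	T_2 = \frac{1}{S-b-1} \artanh \frac{S-b-1}{S}
\]
If $T>T_1$, then $N_T(S+b)>S$.
If $T<T_2$, then $D_T(S-b-1)>S$.

We claim that $T_1<T_2$.
Let
\[
	X = \log \frac{2S-b-1}{b+1}
\]
Then
\[
	2(S+b) T_2 = X + \frac{2b+1}{S-b-1} X
\]
On the other hand,
\begin{align*}
	2(S+b) T_1 &= X + \log \frac{b+1}{b} + \log \frac{2S+b}{2S-b-1} + \log \frac{S+b+d}{S+b-d} \\
	&\le X + \frac{1}{b} + \frac{2b+1}{2S-b-1} + \frac{q}{j}
\end{align*}
Multiply the last three terms by $(S-b-1)/(2b+1)$.
The results are less than $S/(2b^2)$, $1/2$, and $qS/(2bj)$, respectively.
So the claim follows once we show that
\[
	2X \ge 1 + \frac{S}{b^2} + \frac{qS}{bj}
\]

We have $S=qt^2+1+d \le q(t^2+\frac{3}{2})$ and $b > t-\frac{3}{2} \ge 0.85 \, t$.
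Hence
\[
	\frac{S}{b^2} \le q + q \, \frac{3t-\frac{3}{4}}{(t-\frac{3}{2})^2} \le q + \frac{4.2 \, q}{t}
\]
Also $S/j \le 1+1/(2t^2) \le 1.005$, so $qS/(bj) \le 1.2 \, q/t$.
Thus the right side of the desired inequality is at most $1+q+6q/t$.
For the left side, note that
\[
	2S-b-1 \ge 2qt^2 - t \ge 2q(t-1) \Big( t+\frac{1}{2} \Big) \ge 2q(t-1)(b+1)
\]
Since $2 \log(2qt_0)=1+q$, this yields
\[
	2X \ge 1+q+2 \log \frac{t-1}{t_0} \ge 1+q+2 \, \frac{t-1-t_0}{t-1} \ge 1+q+\frac{8q}{t}
\]
The claim is proved.

Choose $T$ in $(T_1,T_2)$.
If an even entry of degree $i$ is at most $d+S$, then $i+d<S+b$.
If an odd entry of degree $i$ is at most $d+S$, then $i+d<S-b-1$.
By Lemma \ref{poly}(a), the number of entries which are at most $d+S$ does not exceed
\[
	P(S+b) + P(S-b-1) \le 2P(S) = k
\]
By Lemma \ref{unroll}, the length $L=2(e^T-1)$ satisfies $B_k(L)>d+S$.
\end{proof}

For the converse we must consider every length.
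For $S>0$, let $Z(T,S)$ be the number of entries in the list for $T$ which are less than $d+S$.
By Lemma \ref{unroll}, with $T=\log(1+L/2)$,
\[
	B_k(L) \ge d+S \quad \text{if and only if} \quad Z(T,S) \le k
\]
For $l>0$, let $x(l)>1$ be the solution of
\[
	x \tanh(xl) = 1
\]
For $l>1$, let $y(l)$ in $(0,1)$ be the solution of
\[
	y \coth(yl) = 1
\]
For $l \le 1$, let $y(l)=0$.
Both functions are continuous.
Note that $D_T(s)<S$ if and only if $s<S \, y(ST)$.
Also $N_T(s) \le s \tanh(sT)$, so $N_T(s)<S$ whenever $d \le s<S \, x(ST)$.
Therefore
\begin{equation}
\label{count}
	Z(T,S) \ge Q \big( S \, x(ST) \big) + Q \big( S \, y(ST) \big)
\end{equation}

\begin{Lemma}
\label{necessary}
Let $j$ be a positive integer, let $S=j+d$, and let $k=2M_j$.
Assume $B_k(L) \ge j+n-2$, and let $l=S \log(1+L/2)$.
Then $x=x(l)$ and $y=y(l)$ satisfy
\[
	x^p+y^p \le 2, \qquad 2-x-y \ge \frac{1}{S}
\]
\end{Lemma}

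\begin{proof}
By \eqref{count},
\[
	Q(Sx) + Q(Sy) \le 2P(S)
\]
Since $P \le Q$, the first inequality follows from Lemma \ref{poly}(b).
For the second, let
\[
	a = \lfloor S(1-y) \rfloor, \qquad b = \lceil S(x-1) \rceil
\]
Then $b \ge 1$.
Since $S-d$ is an integer, $Q(Sx)=P(S+b)$ and $Q(Sy)=P(S-a)$.
If $a \le b$, then the convexity of $P$, which is strict near $S$, would give
\[
	Q(Sx) + Q(Sy) \ge P(S+b) + P(S-b) > 2P(S)
\]
Hence $a \ge b+1$, and so $S(1-y) \ge S(x-1)+1$.
\end{proof}

The next lemma shows that $x$ and $y$ move away from $1$ symmetrically to first order, and it identifies the asymmetry at second order.

\begin{Lemma}
\label{expand}
Let $l \ge 2$ and let $\epsilon=e^{-2l}$.
Then, with absolute implied constants,
\begin{align*}
	x(l) &= 1 + 2\epsilon - (8l-2) \epsilon^2 + O(l^2 \epsilon^3) \\
	y(l) &= 1 - 2\epsilon - (8l-2) \epsilon^2 + O(l^2 \epsilon^3)
\end{align*}
\end{Lemma}

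\begin{proof}
The defining equations are $x=\coth(xl)$ and $y=\tanh(yl)$.
The first gives $0<x-1 \le \coth l - 1 = O(\epsilon)$.
Since $\tanh 1.8 > 0.9$, we have $y \ge 0.9$.
Hence $1-y \le 2e^{-2ly} \le 2e^{-1.8 l}$.
In particular $l(1-y)$ is bounded, so $1-y \le 2e^{-2ly} = O(\epsilon)$.

For $z \ge 1$,
\begin{align*}
	\coth z &= 1 + 2e^{-2z} + 2e^{-4z} + O(e^{-6z}) \\
	\tanh z &= 1 - 2e^{-2z} + 2e^{-4z} + O(e^{-6z})
\end{align*}
Substituting once gives $x=1+2\epsilon+O(l\epsilon^2)$ and $y=1-2\epsilon+O(l\epsilon^2)$.
It follows that
\[
	e^{-2lx} = \epsilon - 4l\epsilon^2 + O(l^2 \epsilon^3), \qquad e^{-2ly} = \epsilon + 4l\epsilon^2 + O(l^2 \epsilon^3)
\]
A second substitution gives the result.
\end{proof}

The two inequalities in Lemma \ref{necessary} pull in opposite directions.
The first forces $l$ to be at least about $p/4$, and then the second forces $S$ to be large.

\begin{proof}[Proof of Lemma \ref{main}(b)]
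Assume that $B_k(L) \ge j+n-2$ for some $L$.
We will show that $\sqrt j > \sqrt J - Cn^{3/2}$.
All constants in this proof are absolute.
By enlarging $C$, we can dispose of any bounded range of $n$, so we assume that $p$ is large.

Let $S$, $l$, $x$, and $y$ be as in Lemma \ref{necessary}.
Write $x=1+\xi$ and $y=1-\eta$, and let $\epsilon=e^{-2l}$.
Since $x^p \le 2$, we have $\xi \le 1/p$.
On the other hand,
\[
	\xi = \coth(xl) - 1 \ge 2e^{-2xl} \ge 2e^{-4l}
\]
Hence $4l \ge \log(2p)$, so $l$ is large as well.
By Lemma \ref{expand}, we have $\xi \ge \epsilon$, and therefore $p\epsilon \le 1$.
The same lemma gives
\begin{align*}
	\eta - \xi &= 4(4l-1) \epsilon^2 + O(l^2 \epsilon^3) \\
	\xi^2 + \eta^2 &= 8 \epsilon^2 + O(l \epsilon^3) \\
	\xi^3 - \eta^3 &= O(l \epsilon^4)
\end{align*}
For $z \ge -1$, the function $(1+z)^p$ is at least its Taylor polynomial of degree three.
Consequently
\begin{align*}
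	0 \ge x^p+y^p-2 &\ge p(\xi-\eta) + \binom{p}{2} (\xi^2+\eta^2) + \binom{p}{3} (\xi^3-\eta^3) \\
	&= 4p\epsilon^2 \Big( p - 4l + O \big( l^2 \epsilon + p l \epsilon + p^2 l \epsilon^2 \big) \Big)
\end{align*}

Suppose for the moment that $4l \le p$.
Since $p\epsilon \le 1$, we obtain
\[
	p - 4l \le C_1 p l e^{-2l}
\]
Since $l$ is large, the right side is at most $p/2$, so $4l \ge p/2$.
Then the right side is at most $C_1 p^2 e^{-p/4} \le 1$, so $4l \ge p-1$.
Using this in the right side once more shows that
\[
	4l \ge p - C_2 p^2 e^{-p/2}
\]
This last inequality also holds if $4l>p$.

Now the second inequality of Lemma \ref{necessary} gives
\[
	\frac{1}{S} \le \eta - \xi \le 4(4l-1) e^{-4l} \big( 1 + C_3 l e^{-2l} \big)
\]
The right side is decreasing for large $l$.
Inserting the lower bound for $l$ yields
\[
	\frac{1}{S} \le 4(p-1) e^{-p} \big( 1 + C_4 p^2 e^{-p/2} \big) = \frac{1 + C_4 p^2 e^{-p/2}}{J}
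\]
Since $\sqrt J \le e^{p/2} / \sqrt p$, it follows that
\[
	\sqrt S \ge \sqrt J - C_4 p^{3/2}
\]
Finally $\sqrt j \ge \sqrt S - \sqrt d$, which completes the proof.
\end{proof}

\begin{proof}[Proof of the Theorem]
Let $j_+$ be the least integer which satisfies the hypothesis of Lemma \ref{main}(a).
Any $k \ge 2M_{j_+}$ satisfies $2M_j \le k < 2M_{j+1}$ for some $j \ge j_+$.
For a suitable length $L$, we then have
\[
	B_k(L) \ge B_{2M_j}(L) > j+n-2
\]
By Lemma \ref{unroll}, the continuous function $B_k(\cdot)$ exceeds both of its limiting values, so it attains its supremum.
This proves (i), and it shows that $K(n) \le 2M_{j_+}$.

For large $n$, let $j_-$ be the greatest integer which satisfies the hypothesis of Lemma \ref{main}(b).
For $k=2M_{j_-}$, the function $B_k(\cdot)$ is everywhere less than its limit at infinity.
So this index has no finite critical length, and
\[
	2M_{j_-} < K(n) \le 2M_{j_+}
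\]
We have
\[
	j_\pm = J \Big( 1 + O \big( n^2 e^{-n/2} \big) \Big), \qquad \frac{2}{p!} j^p \le M_j \le \frac{2}{p!} (j+n)^p
\]
Hence both bounds for $K(n)$ are asymptotic to $4J^p/p!$.
This proves (ii).

For the rest of the proof $n$ is fixed.
Define
\[
	G(l) = x(l)^p + y(l)^p
\]
This function is continuous and greater than one.
It tends to infinity as $l \to 0$, because $x(l)^2 l \ge 1$.
By Lemma \ref{expand}, as $l \to \infty$,
\[
	G(l) = 2 - 4p(4l-p) e^{-4l} + O(l^2 e^{-6l})
\]
So $G$ tends to $2$ from below.
It therefore has a minimum value $\gamma$ in $(1,2)$, attained at some point $l_0$.
Let
\[
	\kappa_k = \Big( \frac{p! \, k}{2} \Big)^{1/p}
\]

Let $L$ be a length for which $S=B_k(L)-d$ is positive, and let $T=\log(1+L/2)$.
Write $x=x(ST)$ and $y=y(ST)$.
Since $Z(T,S) \le k$, inequality \eqref{count} and the lower bound for $P$ give
\[
	(Sx-d)_+^p + (Sy-d)_+^p \le \kappa_k^p
\]
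By Minkowski's inequality,
\begin{equation}
\label{upper}
	S \, G(ST)^{1/p} \le \kappa_k + 2d
\end{equation}
In particular,
\[
	B_k \le d + \gamma^{-1/p} (\kappa_k + 2d)
\]

For the lower bound, fix a positive number $c<\gamma^{-1/p}$.
Choose $x'>x(l_0)$ such that
\[
	c^p \big( (x')^p + y(l_0)^p \big) < 1
\]
Let $S=c \kappa_k$ and $T=l_0/S$.
As $k \to \infty$, the ratio $N_T(Sx')/S$ tends to $x' \tanh(x' l_0)$, which is greater than one.
So for large $k$,
\[
	Z(T,S) \le Q(Sx') + Q \big( S y(l_0) \big) = k \Big( c^p \big( (x')^p + y(l_0)^p \big) + o(1) \Big) \le k
\]
Hence $B_k \ge c \kappa_k$ for large $k$.
Together with the upper bound, this shows that $B_k \sim \gamma^{-1/p} \kappa_k$.

Finally, let $L_k$ be any critical length for $k$.
Let $S_k=B_k-d$ and $T_k=\log(1+L_k/2)$.
By \eqref{upper} and the asymptotic formula for $B_k$, the numbers $G(S_k T_k)$ tend to $\gamma$.
Since $G$ has limits $\infty$ and $2$ at the two ends of $(0,\infty)$, the numbers $S_k T_k$ eventually lie in a compact subset of $(0,\infty)$ which depends only on $n$.
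Therefore $L_k=2(e^{T_k}-1)$ lies between two positive multiples of $k^{-1/p}$.
This proves (iii).
\end{proof}

\begin{thebibliography}{99}

\bibitem{AF}
M. Abreu and P. Freitas,
\emph{On the invariant spectrum of $S^1$-invariant metrics on $S^2$},
Proc. London Math. Soc. \textbf{84} (2002), 213--230.

\bibitem{A1}
S. Ariturk,
\emph{A disc maximizes Laplace eigenvalues among isoperimetric surfaces of revolution},
arXiv preprint (2014).

\bibitem{A2}
S. Ariturk,
\emph{Maximal spectral surfaces of revolution converge to a catenoid},
Proc. R. Soc. A \textbf{472} (2016).

\bibitem{BCGGL}
J. Brisson, B. Colbois, A. Girouard, K. Gittins, and J. Lagac\'e-Taylor,
\emph{Sharp upper bounds for Steklov eigenvalues on warped products},
arXiv:2610.13738.

\bibitem{CDE}
B. Colbois, E. B. Dryden, and A. El Soufi,
\emph{Extremal $G$-invariant eigenvalues of the Laplacian of $G$-invariant metrics},
Math. Z. \textbf{258} (2008), 29--41.

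\bibitem{CGG}
B. Colbois, A. Girouard, and K. Gittins,
\emph{Steklov eigenvalues of submanifolds with prescribed boundary in Euclidean space},
J. Geom. Anal. \textbf{29} (2019), 1811--1834.

\bibitem{CGGS}
B. Colbois, A. Girouard, C. Gordon, and D. Sher,
\emph{Some recent developments on the Steklov eigenvalue problem},
Rev. Mat. Complut. \textbf{37} (2024), 1--161.

\bibitem{CV}
B. Colbois and S. Verma,
\emph{Sharp Steklov upper bound for submanifolds of revolution},
J. Geom. Anal. \textbf{31} (2021), 11214--11225.

\bibitem{FTY}
X.-Q. Fan, L.-F. Tam, and C. Yu,
\emph{Extremal problems for Steklov eigenvalues on annuli},
Calc. Var. Partial Differential Equations \textbf{54} (2015), 1043--1059.

\bibitem{FS}
A. Fraser and R. Schoen,
\emph{The first Steklov eigenvalue, conformal geometry, and minimal surfaces},
Adv. Math. \textbf{226} (2011), 4011--4030.

\bibitem{MT}
A. M\'etras and L. Tschanz,
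\emph{Critical lengths of Steklov eigenvalues of hypersurfaces of revolution in Euclidean space},
Exp. Math. (2024).

\bibitem{T}
L. Tschanz,
\emph{Sharp upper bounds for Steklov eigenvalues of a hypersurface of revolution with two boundary components in Euclidean space},
Ann. Math. Qu\'e. \textbf{48} (2024).

\bibitem{W}
R. Weinstock,
\emph{Inequalities for a classical eigenvalue problem},
J. Rational Mech. Anal. \textbf{3} (1954), 745--753.

\end{thebibliography}

\end{document}
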